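\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HT}{\mathrm{HT}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title[A Hausdorff--Young inequality for valuations]{A Hausdorff--Young inequality for the Fourier transform on valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B45, 52A40, 52A21, 53C65}

\begin{document}

\begin{abstract}
Petty's conjecture on the volume of projection bodies says that, in degree one, the Alesker--Fourier transform satisfies a reverse Hausdorff--Young inequality whose extremal is the first intrinsic volume. We prove such an inequality for mixed volumes of zonoids of any degree $j$ in $\R^n$. The ratio of our constant to the optimal one is $(1-o(1))^j$ whenever $j=o(n)$, and it tends to $1$ for fixed $j$. As a consequence, we solve the isoperimetric problem for the Holmes--Thompson intrinsic volumes of codimension $o(n)$ asymptotically, uniformly over all convex bodies and all hypermetric norms.
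\end{abstract}

\maketitle

\section{Introduction}

\subsection{The isoperimetric constant of a valuation}

In this paper convex bodies have non-empty interior, $|\cdot|$ applied to a set denotes volume in the appropriate dimension, $B$ is the Euclidean unit ball of $\R^n$, and $\omega_i$ is the volume of the $i$-dimensional unit ball. We fix positive integers $j,k$ with $j+k=n$.

A finite non-negative measure $m$ on the Grassmannian $\Gr_j(\R^n)$ defines an even translation-invariant valuation of degree $j$,
\begin{equation}\label{eq:crofton}
\phi(M)=\int|P_FM|\,dm(F),
\end{equation}
where $P_F$ is the orthogonal projection onto $F$. One calls $m$ a Crofton measure of $\phi$. The Alesker--Fourier transform \cite{Alesker} of $\phi$ is the valuation of degree $k$ given by
\begin{equation}\label{eq:fourier}
\FF\phi(K)=\int|P_{F^\perp}K|\,dm(F);
\end{equation}
see \cite[Section 6.1]{FW}. Faifman and Wannerer \cite{FW} proved that $\FF$ is induced by the classical Fourier transform, which explains why the two have the same algebraic properties. We ask whether they also satisfy the same inequalities.

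For a non-negative valuation $\psi$ of degree $i$, the role of a norm is played by the \emph{isoperimetric constant}
\[
\|\psi\|=\inf_K\frac{\psi(K)}{|K|^{i/n}},
\]
where $K$ ranges over all convex bodies. It is a concave function of $\psi$, so the counterpart of the Hausdorff--Young inequality is a lower bound for $\|\FF\phi\|/\|\phi\|$. If $\phi$ is the intrinsic volume $V_j$, this ratio equals
\[
b_{n,j}=\frac{\omega_k\,\omega_n^{-k/n}}{\omega_j\,\omega_n^{-j/n}}.
\]
Two observations single out this number. First, let $n\to\infty$ with $k/n\to1/p$ and $j/n\to1/q$, where $1<p<\infty$. Stirling's formula gives
\begin{equation}\label{eq:beckner}
b_{n,j}^{1/n}\longrightarrow\big(p^{1/p}/q^{1/q}\big)^{1/2}.
\end{equation}
For $p\le2$ this is the Babenko--Beckner constant, that is, the norm of the Fourier transform $L^p(\R)\to L^q(\R)$ \cite{Beckner}.

Second, let $j=1$ and $\phi=V(\,\cdot\,,L[n-1])$ with $L$ origin-symmetric. Then $\FF\phi=\frac12V(\,\cdot\,[n-1],\Pi L)$, where $\Pi L$ is the projection body of $L$. By Minkowski's inequality, the estimate $\|\FF\phi\|\ge b_{n,1}\|\phi\|$ is the same as
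\[
|\Pi L|\ge\omega_{n-1}^n\,\omega_n^{2-n}\,|L|^{n-1}.
\]
This is Petty's conjecture \cite{Petty}, which was recently proved for $n\ge4$ \cite{OpenAI}.

\subsection{Our results}

\begin{Definition}
A valuation $\phi$ of degree $j$ is \emph{admissible} if it has a non-negative Crofton measure and there are convex bodies $L_1,\dots,L_k$ with
\[
\phi(M)=V(M[j],L_1,\dots,L_k).
\]
\end{Definition}

A non-negative Crofton measure exists whenever the $L_i$ are zonoids. For $j=1$ it exists whenever they are origin-symmetric.

\begin{Theorem}\label{thm:HY}
There is a universal constant $C$ such that every admissible valuation $\phi$ of degree $j$ on $\R^n$ satisfies
\[
\|\FF\phi\|\ge\exp\big(-Cj\,(j/n)^{1/50}\big)\,b_{n,j}\,\|\phi\|.
\]
\end{Theorem}

The optimal constant is at most $b_{n,j}$. It is therefore $(1-o(1))^j\,b_{n,j}$ for $j=o(n)$, and $(1-o(1))\,b_{n,j}$ for $j=o(n^{1/51})$.

The main application concerns normed spaces. A norm on $\R^n$ is hypermetric if its dual unit ball $L$ is a zonoid or, equivalently, if the space embeds isometrically in $L^1$. Its Holmes--Thompson intrinsic volumes \cite{SW,Bernig} are
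\begin{equation}\label{eq:HT}
V_k^{\HT}=\frac1{\omega_k}\binom nk\,\FF\,V(\,\cdot\,[n-k],L[k]),
\qquad V_n^{\HT}(K)=\frac{|K||L|}{\omega_n};
\end{equation}
the description in terms of $\FF$ is due to Fu \cite[Theorem 2.3.22]{Fu}.

\begin{Corollary}\label{cor:HT}
For every hypermetric norm on $\R^n$ and every convex body $K$,
\[
\frac{V^{\HT}_{n-j}(K)}{V_{n-j}(B)}\ge
\exp\big(-Cj\,(j/n)^{1/50}\big)\left(\frac{V_n^{\HT}(K)}{V_n(B)}\right)^{(n-j)/n}.
\]
\end{Corollary}

Thus, in codimension $o(n)$, the Euclidean ball in Euclidean space is asymptotically optimal when both the body and the norm are allowed to vary.

We deduce Theorem~\ref{thm:HY} from a stronger statement. Define $\sigma_*(\phi)\in(0,1]$ by
\[
\sigma_*(\phi)^j=\sup_{\mathcal E}\frac{\|\phi\|\,|\mathcal E|^{j/n}}{\phi(\mathcal E)},
\]
where $\mathcal E$ ranges over ellipsoids. This number measures how close an ellipsoid comes to solving the isoperimetric problem for $\phi$. Put $\Phi(s)=s^{-1}e^{(s^2-1)/2}$. On $(0,1]$ the function $\Phi$ is decreasing and satisfies $\log\Phi(s)\ge(1-s)^2$.

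\begin{Theorem}\label{thm:refined}
There is a universal constant $C$ such that every admissible valuation $\phi$ of degree $j$ on $\R^n$ satisfies
\[
\|\FF\phi\|\ge\Phi(\sigma_*(\phi))^j\,\exp\big(-Cj\,(j/n)^{1/50}\big)\,b_{n,j}\,\|\phi\|.
\]
In particular, $\|\FF\phi\|\ge b_{n,j}\|\phi\|$ as soon as $1-\sigma_*(\phi)\ge\sqrt C\,(j/n)^{1/100}$.
\end{Theorem}

For $j=o(n)$, this is an equality up to a factor $e^{o(j)}$ both for $L_i=B$ and for $L_i=[0,1]^n$; see Section~\ref{sec:cubes}.

Our results determine the optimal constant only asymptotically. We expect that $\|\FF\phi\|\ge b_{n,j}\|\phi\|$ holds for all admissible $\phi$ once $j/n$ is small, but we do not prove this when $\sigma_*(\phi)$ is close to $1$. Some restriction on $j/n$ is necessary. The exponent $1/50$ has not been optimized.

Let us outline the proof. Let $F$ be a random subspace with law proportional to $m$. Optimal transport to the Gaussian measure bounds $|P_{F^\perp}K|$ from below by a minor of the Hessian of the transport potential, evaluated at a random point $Y$ of our choice. To obtain the Euclidean constant, $Y$ should be orthogonal to $F$. To average the minor, $F$ should remain isotropic after conditioning on $Y$. For general $m$ these demands conflict. We show that they can be reconciled up to an error which is controlled by the isoperimetric deficit $\phi(B)/(\|\phi\|\,|B|^{j/n})$, and that the deficit itself compensates for this error.

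\subsection{Relation to other work}

For $j=1$, Theorem~\ref{thm:HY} is weaker than the exact result of \cite{OpenAI}, which we do not use. Other work on Petty's conjecture includes the local theorem of Saroglou and Zvavitch \cite{SZ} and the case of bodies of revolution \cite{MS}. In that degree, $\|\FF\phi\|$ is computed by the volume of a convex body. No such formula is available for $2\le j\le n-2$, and we know of no earlier asymptotically sharp result in these degrees. For rotation-invariant $m$, much finer inequalities are due to Milman and Yehudayoff \cite{MY}.

Ball's approach to shadows through the Brascamp--Lieb inequality \cite{Ball} leads to the constant $e^{-j/2}b_{n,j}$. This loses a fixed factor per degree, as do the classical estimates towards Petty's conjecture. The point of Theorem~\ref{thm:HY} is to remove this loss. For Brascamp--Lieb constants of functions, a duality under the Fourier transform is known; see Bennett and Jeong \cite{BJ}.

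Several ingredients of the proof have well-known sources. The use of the Brenier map for mixed volumes and projections follows Alesker, Dar and Milman \cite{ADM} and Barthe \cite{Barthe}. Lemma~\ref{lem:transport} is a transportation inequality in the spirit of Talagrand \cite{Talagrand}. The extraction of a linear part in Lemma~\ref{lem:linear} is a simple case of the semigroup argument in Pisier's work on $K$-convexity \cite{Pisier}.

\section{Preliminaries}

We write
\[
\epsilon=j/n,\qquad \ell=\log(e/\epsilon),\qquad \tau=\epsilon^{1/24}.
\]
The letter $C$ stands for universal constants which may change from line to line, and $\epsilon_0>0$ is a sufficiently small universal constant. For matrices, $\|\cdot\|$ is the operator norm, $\langle X,X'\rangle=\tr X^TX'$, and $\|\cdot\|_{\HS}$ is the associated Euclidean norm. For a random vector $v$ we put $\|v\|_2=(\E|v|^2)^{1/2}$. The standard Gaussian measure on $\R^n$ and its density are both denoted by $\gamma$.

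For each $F\in\Gr_j(\R^n)$ we choose, measurably in $F$, an $n\times j$ matrix $U=U(F)$ whose columns form an orthonormal basis of $F$. Thus $P_F=UU^T$.

\subsection{Entropy}

We write $D(X\Vert\mu)$ for the relative entropy of the law of $X$ with respect to $\mu$, and $I(X;Y)$ for mutual information. We use the chain rule, the data processing inequality, and the variational inequality
\begin{equation}\label{eq:DV}
\E f(X)\le D(X\Vert\mu)+\log\int e^f\,d\mu.
\end{equation}
Applied conditionally on $Y$, with $\mu$ the law of $X$, it gives
\begin{equation}\label{eq:DV2}
\E f(X,Y)\le I(X;Y)+\E\log\int e^{f(x,Y)}\,d\mu(x).
\end{equation}
We also use that $I(X;Y)$ is at most the expected relative entropy of the conditional law of $Y$ given $X$ with respect to any fixed probability measure.

\subsection{Regular ellipsoids and optimal transport}

Let $N(K,M)$ be the least number of translates of $M$ needed to cover $K$. The following is Vritsiou's extension \cite[Theorem 2]{Vritsiou} of a theorem of Pisier. We take the exponent $\beta=1/3$ and rescale to volume one, which only changes the constant.

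\begin{Theorem}\label{thm:regular}
There is a universal constant $C_0\ge1$ such that every convex body in $\R^n$ has an affine image $K_0$ with $|K_0|=1$ and
\[
\max\big\{N(K_0,t\sqrt nB),\,N(\sqrt nB,tK_0)\big\}\le\exp(C_0\,n\,t^{-1/3}),\qquad t\ge C_0.
\]
\end{Theorem}

We call such a body $K_0$ \emph{regular}. Next we recall the anisotropic form of Caffarelli's contraction theorem, due to Chewi and Pooladian \cite{CP}.

\begin{Theorem}\label{thm:caffarelli}
Let $e^{-W_1}$ and $e^{-W_2}$ be smooth positive probability densities on $\R^n$ with finite second moments. Suppose that $\nabla^2W_1\le S_1^{-1}$ and $\nabla^2W_2\ge S_2^{-1}$, where $S_1,S_2$ are commuting positive definite matrices. Then the Brenier map $T$ from $e^{-W_1}$ to $e^{-W_2}$ is Lipschitz, and $0\le\nabla T\le S_1^{-1/2}S_2^{1/2}$ almost everywhere.
\end{Theorem}

\subsection{Crofton measures}

Let $\phi$ be admissible with Crofton measure $m$. For $\Lambda\in\SL_n(\R)$ put $\phi_\Lambda(M)=\phi(\Lambda^TM)$.

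\begin{Lemma}\label{lem:covariance}
The valuation $\phi_\Lambda$ is admissible, $\|\phi_\Lambda\|=\|\phi\|$, and $\FF\phi_\Lambda(\Lambda K)=\FF\phi(K)$.
\end{Lemma}

\begin{proof}
We have $\phi_\Lambda=V(\,\cdot\,[j],\Lambda^{-T}L_1,\dots,\Lambda^{-T}L_k)$, and $\|\phi_\Lambda\|=\|\phi\|$ is clear. Let $J(F)=\det(U^T\Lambda^T\Lambda U)^{1/2}$. Then $|P_F\Lambda^TM|=J(F)|P_{\Lambda F}M|$, so the image of $Jm$ under $F\mapsto\Lambda F$ is a Crofton measure of $\phi_\Lambda$. The map $\R^n/F\to\R^n/\Lambda F$ induced by $\Lambda$ multiplies volume by $1/J(F)$. The last claim now follows from \eqref{eq:fourier}.
\end{proof}

From now on, $F$ denotes a random subspace with law proportional to $m$, and $u$ is a random vector which, given $F$, is uniformly distributed on the unit sphere of $F$. We put
\[
\bar P=\E\,uu^T=\frac1j\,\E P_F,\qquad
\sigma=\sigma(\phi)=\left(\frac{\|\phi\|\,\omega_n^{j/n}}{\phi(B)}\right)^{1/j}\in(0,1].
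\]
Thus $\tr\bar P=1$ and $\sigma_*(\phi)=\sup_\Lambda\sigma(\phi_\Lambda)$. The next lemma is the only place where we need $\phi$ to be a mixed volume.

\begin{Lemma}\label{lem:AF}
For every convex body $M$,
\[
\sigma\left(\frac{|M|}{\omega_n}\right)^{1/n}\le\left(\frac{\E|P_FM|}{\omega_j}\right)^{1/j}\le\E\,h_M(u).
\]
\end{Lemma}

\begin{proof}
The middle term is $(\phi(M)/\phi(B))^{1/j}$, so the first inequality is the definition of $\|\phi\|$. Differentiating \eqref{eq:crofton} along $B+tM$ at $t=0$ gives
\[
V(M,B[j-1],L_1,\dots,L_k)=\phi(B)\,\E\,h_M(u).
\]
By the Alexandrov--Fenchel inequality \cite[Sections 7.3, 7.4]{Schneider}, the $j$th power of the left-hand side is at least $\phi(M)\phi(B)^{j-1}$.
\end{proof}

\begin{Lemma}\label{lem:reduction}
For every convex body $K$,
\[
\FF\phi(K)\ge b_{n,j}\,\|\phi\|\;\sigma^{-j}e^{-j/2}\;\E|P_{F^\perp}K|.
\]
\end{Lemma}

\begin{proof}
The total mass of $m$ is $\phi(B)/\omega_j=b_{n,j}\|\phi\|\,\sigma^{-j}/(\omega_k\omega_n^{-k/n})$. It remains to show that $\omega_k\omega_n^{-k/n}\le e^{j/2}$. Let $w(x)=x^{-1}\log\Gamma(x+1)$. The function $x^2w'(x)$ vanishes at $0$ and has derivative $x\sum_{i\ge1}(x+i)^{-2}\le1$. Hence $w'(x)\le1/x$, and
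\[
\log(\omega_k\omega_n^{-k/n})=\frac k2\big(w(n/2)-w(k/2)\big)\le\frac k2\log\frac nk\le\frac j2.\qedhere
\]
\end{proof}

\section{The random subspace of a valuation}

In this section $\phi$ is admissible and $\epsilon\le\epsilon_0$. Let $g$ be a standard Gaussian vector in $\R^n$ independent of $F$. The vector $g-UU^Tg$ is orthogonal to $F$, but it may determine $F$ completely; this happens for coordinate subspaces. We replace the first factor $U$ by a matrix $R$ for which the resulting vector says almost nothing about the mean of $P_F$.

\begin{Proposition}\label{prop:coupling}
There is a measurable family of $n\times j$ matrices $R=R(F)$ with $\|R\|<1$ such that $Y=g-RU^Tg$ has the following properties.
\begin{enumerate}
\item $\E\|U-R\|_{\HS}^2\le j(1-\sigma^2)+Cj\tau$.
\item $D(Y\Vert\gamma)\le j$.
\item For every bounded measurable map $\Delta$ from $\R^n$ to the symmetric matrices,
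\[
\big|\E\langle P_F-j\bar P,\Delta(Y)\rangle\big|\le Cj\tau\,\sup_y\|\Delta(y)\|.
\]
\end{enumerate}
\end{Proposition}

\subsection{Construction of $R$}

\begin{Lemma}\label{lem:transport}
There is a measurable map $\mu\colon S^{n-1}\to\R^n$ with
\[
\E|\mu(u)|^2\le n,\qquad \E\langle\mu(u),u\rangle\ge\sigma\sqrt n-5,
\]
and such that every square integrable random vector $v$, defined jointly with $u$, satisfies
\begin{equation}\label{eq:mu}
|\E\langle\mu(u),v\rangle|\le\sqrt{2I(u;v)}\,\|v\|_2.
\end{equation}
\end{Lemma}

\begin{proof}
For $\beta\in C(S^{n-1})$ let $\beta^*(x)=\max_{|z|=1}(\langle x,z\rangle-\beta(z))$. This function is convex, coercive and $1$-Lipschitz. Put
\[
c=\int\beta^*\,d\gamma+2,\qquad M=\{\beta^*\le c\}.
\]
A $1$-Lipschitz function has Gaussian variance at most $1$. By Chebyshev's inequality, $\gamma(M)\ge3/4$ and $\gamma((\sqrt n-3)B)\le1/4$. Centered balls have the largest Gaussian measure among sets of given volume, so $(|M|/\omega_n)^{1/n}\ge\sqrt n-3$. Since $h_M\le\beta+c$ on the sphere, Lemma~\ref{lem:AF} gives
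\[
\E\beta(u)+\int\beta^*\,d\gamma\ge\sigma(\sqrt n-3)-2\ge\sigma\sqrt n-5.
\]
By Kantorovich duality, $u$ can be coupled with a standard Gaussian vector $h$ so that $\E\langle h,u\rangle\ge\sigma\sqrt n-5$.

Let $\mu(u)=\E[h\mid u]$. The first two claims follow. By Jensen's inequality, $\E e^{\langle\mu(u),x\rangle}\le e^{|x|^2/2}$ for all $x$. Hence \eqref{eq:DV2} gives
\[
s\,\E\langle\mu(u),v\rangle\le I(u;v)+\tfrac12s^2\|v\|_2^2,\qquad s\in\R,
\]
and optimizing in $s$ yields \eqref{eq:mu}.
\end{proof}

We now pass to the linear part of $\mu$ on each subspace $F$.

\begin{Lemma}\label{lem:linear}
There is a measurable family $R=R(F)$ with $\|R\|\le1-\tau$ which satisfies Proposition~\ref{prop:coupling}(1) and has the following property. If $a$ is a standard Gaussian vector in $\R^j$ independent of $F$, and $v$ is a square integrable random vector defined jointly with $(F,a)$, then
\begin{equation}\label{eq:unpredictable}
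|\E\langle Ra,v\rangle|\le8\sqrt j\left(\frac{I((F,a);v)}n\right)^{1/4}\|v\|_2.
\end{equation}
\end{Lemma}

\begin{proof}
Write $\hat a=a/|a|$, so that $U\hat a$ has the law of $u$. Define
\[
R_0=\frac j{\sqrt n}\,\E\big[\mu(U\hat a)\,\hat a^T\mid F\big].
\]
The coordinates of $\sqrt j\,\hat a$ are orthonormal in $L^2$. By Bessel's inequality and Lemma~\ref{lem:transport},
\[
\E\|R_0\|_{\HS}^2\le j,\qquad \E\langle U,R_0\rangle\ge j(\sigma-5/\sqrt n).
\]
Therefore $\E\|U-\sigma R_0\|_{\HS}^2\le j(1-\sigma^2)+10j\sqrt\epsilon$.

Let $R_1$ be obtained from $\sigma R_0$ by replacing every singular value $s$ with $\min(s,1)$. This is the nearest point projection onto the unit ball of the operator norm, which is convex and contains $U$. Hence $\|U-R_1\|_{\HS}\le\|U-\sigma R_0\|_{\HS}$. Put $R=(1-\tau)R_1$. By convexity,
\[
\|U-R\|_{\HS}^2\le\|U-R_1\|_{\HS}^2+\tau j,
\]
which proves Proposition~\ref{prop:coupling}(1). Note that $R=R_0Q$ for a $j\times j$ matrix $Q=Q(F)$ with $\|Q\|\le1$.

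To prove \eqref{eq:unpredictable}, abbreviate $I=I((F,a);v)$. If $I\ge n$, the Cauchy--Schwarz inequality suffices, so assume $I<n$. Let $a'$ be a standard Gaussian vector in $\R^j$ independent of $(F,a,v)$, and for $0\le s<1$ put
\[
a_s=sQa+(\Id-s^2QQ^T)^{1/2}a'.
\]
Then $(F,a_s)$ has the same law as $(F,a)$, and $I((F,a_s);v)\le I$. So \eqref{eq:mu} gives
\begin{equation}\label{eq:as}
|\E\langle\mu(U\hat a_s),v\rangle|\le\sqrt{2I}\,\|v\|_2.
\end{equation}
For fixed $F$, the Mehler operator $f\mapsto\E[f(a_s)\mid F,a]$ preserves the space of Hermite polynomials of degree $d$ and has norm at most $s^d$ on it. Thus
\[
\E[\mu(U\hat a_s)\mid F,a]=M_0+sM_1Qa+r_s,\qquad\|r_s\|_2\le s^2\sqrt n,
\]
where $M_0=\E[\mu(U\hat a)\mid F]$ and $M_1=\E[\mu(U\hat a)a^T\mid F]$. Using \eqref{eq:as} at $s$ and at $0$, we obtain
\[
|\E\langle M_1Qa,v\rangle|\le\inf_{0<s<1}\Big(\frac{2\sqrt{2I}}s+s\sqrt n\Big)\|v\|_2\le4\sqrt n\,(I/n)^{1/4}\|v\|_2.
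\]
Finally, $|a|$ is independent of $\hat a$, so $R_0=jM_1/(\sqrt n\,\E|a|)$. Since $\E|a|\ge\sqrt j/2$, the claim follows.
\end{proof}

\subsection{Decoupling}

Let $g'\in\R^n$ and $a'\in\R^j$ be standard Gaussian vectors such that $F,g,g',a'$ are independent. We observe $F$ through the noisy sample
\[
Z=Ua'+\epsilon^{1/4}g'.
\]
The noise is strong enough to make $Z$ nearly independent of $Y$, and weak enough that quadratic forms in $Z$ still detect $P_F$.

\begin{Lemma}\label{lem:decoupling}
With $R$ as in Lemma~\ref{lem:linear}, we have $I(Y;Z)+D(Y\Vert\gamma)\le Cj\tau^2$.
\end{Lemma}

\begin{proof}
For $0\le t\le1$ put $G_t=\Id-tRU^T$ and $Y_t=G_tg=g-tRa$. Here $a=U^Tg$ is standard Gaussian and independent of $F$. The singular values of $G_t$ lie in $[\tau,2]$. Let $p_t(\,\cdot\mid Z)$ be the conditional density of $Y_t$ given $Z$, and put
\[
\mathcal D(t)=\E\log\frac{p_t(Y_t\mid Z)}{\gamma(Y_t)},\qquad
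v_t=\Big(\nabla\log\frac{p_t(\,\cdot\mid Z)}{\gamma}\Big)(Y_t).
\]
Then $\mathcal D(0)=0$ and $\mathcal D(1)=I(Y;Z)+D(Y\Vert\gamma)$.

The density $p_t(\,\cdot\mid Z)$ is a mixture of centered Gaussian densities with covariances $G_tG_t^T$. Hence its logarithm and the first derivatives of its logarithm in $(t,y)$ are bounded by a fixed quadratic polynomial in $|y|$. We may therefore differentiate under the expectation. Since $\E(\partial_t\log p_t)(Y_t\mid Z)=0$, we get
\begin{equation}\label{eq:derivative}
\mathcal D'(t)=-\E\langle Ra,v_t\rangle.
\end{equation}

Differentiating the mixture gives $v_t=\E[(G_t-G_t^{-T})g\mid Y_t,Z]$. We have $\|G_t-\Id\|_{\HS}\le\sqrt j$ and $\|G_t^{-1}-\Id\|_{\HS}\le\sqrt j/\tau$, so
\begin{equation}\label{eq:fisher}
\|v_t\|_2\le2\sqrt j/\tau.
\end{equation}

The information $I((F,a);v_t)$ may be infinite, so we add noise to $a$. Let $\tilde a=(a+a'')/\sqrt2$, where $a''$ is standard Gaussian and independent of everything else. Then
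\begin{equation}\label{eq:tilde}
\E\langle Ra,v_t\rangle=\sqrt2\,\E\langle R\tilde a,v_t\rangle.
\end{equation}
The vector $v_t$ is a function of $(Y_t,Z)$, and $Y_t,Z$ are conditionally independent given $F$. By the chain rule and data processing,
\[
I((F,\tilde a);v_t)\le I(F;Y_t)+I(F;Z)+I(\tilde a;a).
\]
The last term equals $\frac j2\log2$. Comparing with the law of $\epsilon^{1/4}g'$, we find
\[
I(F;Z)\le I(Ua';Z)\le\frac j{2\sqrt\epsilon}.
\]
Next, $\|G_t\|_{\HS}^2-n=\|U-tR\|_{\HS}^2-j\le3j$ and $|\det G_t|=|\det(\Id-tU^TR)|\ge\tau^j$. Comparing with $\gamma$, we find
\[
I(F;Y_t)\le\E\Big(\tfrac12(\|G_t\|_{\HS}^2-n)-\log|\det G_t|\Big)\le\tfrac32j+j\log(1/\tau).
\]
Altogether, $I((F,\tilde a);v_t)\le Cj/\sqrt\epsilon=C\sqrt\epsilon\,n$.

We apply \eqref{eq:unpredictable} to $\tilde a$ and $v_t$. Together with \eqref{eq:derivative}, \eqref{eq:fisher} and \eqref{eq:tilde}, it gives $|\mathcal D'(t)|\le Cj\epsilon^{1/8}/\tau=Cj\tau^2$.
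\end{proof}

\begin{Lemma}\label{lem:mgf}
If $\Delta$ is a symmetric matrix with $\|\Delta\|\le1$ and $0<s\le1/4$, then
\[
\log\E\exp\Big(\frac s2\langle\Delta Z,Z\rangle\Big)\le\frac s2\big\langle j\bar P+\sqrt\epsilon\,\Id,\Delta\big\rangle+Cs^2j.
\]
\end{Lemma}

\begin{proof}
Given $F$, the vector $Z$ is centered Gaussian with covariance $P_F+\sqrt\epsilon\,\Id$. Put
\[
\Delta'=s(\Id-s\sqrt\epsilon\Delta)^{-1}\Delta,\qquad S=(\Id-\Delta')^{-1}.
\]
Then $S$ is positive definite, $\|S-\Id-s\Delta\|\le Cs^2$, and
\begin{align*}
\E\big[e^{s\langle\Delta Z,Z\rangle/2}\mid F\big]
&=\det\big(\Id-s\sqrt\epsilon\Delta-s\Delta P_F\big)^{-1/2}\\
&=\det(\Id-s\sqrt\epsilon\Delta)^{-1/2}\,\det(U^TS^{-1}U)^{-1/2}.
\end{align*}
The logarithm of the first factor is at most $\frac s2\sqrt\epsilon\tr\Delta+s^2\epsilon n$, and $\epsilon n=j$.

Since $(U^TS^{-1}U)^{-1}\le U^TSU$, the second factor is at most
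\[
\det(U^TSU)^{1/2}=|P_FM|/\omega_j,\qquad M=S^{1/2}B.
\]
By Lemma~\ref{lem:AF}, its expectation is at most
\[
\big(\E\langle Su,u\rangle^{1/2}\big)^j\le\langle\bar P,S\rangle^{j/2}\le\exp\Big(\frac s2\,j\langle\bar P,\Delta\rangle+Cs^2j\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Part (1) is contained in Lemma~\ref{lem:linear}. Part (2) follows from Lemma~\ref{lem:decoupling}, as $\epsilon\le\epsilon_0$.

For (3) we may assume $\sup\|\Delta\|\le1$. We apply \eqref{eq:DV2} to the pair $(Z,Y)$ and the function
\[
f(z,y)=\frac\tau2\big\langle zz^T-j\bar P-\sqrt\epsilon\,\Id,\Delta(y)\big\rangle.
\]
Since $\E[ZZ^T\mid F,Y]=P_F+\sqrt\epsilon\,\Id$, Lemmas~\ref{lem:decoupling} and~\ref{lem:mgf} give
\[
\frac\tau2\,\E\langle P_F-j\bar P,\Delta(Y)\rangle\le I(Y;Z)+C\tau^2j\le C\tau^2j.
\]
The same bound holds for $-\Delta$.
\end{proof}

\section{Projections of a convex body}

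This section does not involve the valuation $\phi$. We first record a crude bound, valid for all $\epsilon$.

\begin{Lemma}\label{lem:crude}
There is a universal constant $C_1$ such that $|P_{F^\perp}K_0|\ge e^{-C_1j\ell}$ for every regular body $K_0$ and every $F\in\Gr_j(\R^n)$.
\end{Lemma}

\begin{proof}
Take $t=C_0\epsilon^{-3}$ in Theorem~\ref{thm:regular}. Every section of $K_0$ parallel to $F$ has volume at most $e^{Cj}\omega_j(t\sqrt n)^j$. Since $\omega_j\le(C/\sqrt j)^j$, this is at most $e^{C_1j\ell}$. Now use $|K_0|=1$ and Fubini's theorem.
\end{proof}

The main estimate is the following.

\begin{Proposition}\label{prop:projection}
Let $\epsilon\le\epsilon_0$ and $K=HK_0$, where $K_0$ is regular and $H$ is positive definite with $\det H=1$. There is a measurable map $A$ from $\R^n$ to the positive definite matrices with the following properties.
\begin{enumerate}
\item $\|\log A(y)+\log H\|\le C\ell$ for all $y$.
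\item Every random vector $Y$ with $D(Y\Vert\gamma)\le j$ satisfies
\[
\E\log\det A(Y)\ge\frac n2\log2\pi+\frac12\E|Y|^2-Cj.
\]
\item Let $F\in\Gr_j(\R^n)$ be fixed, let $R$ be an $n\times j$ matrix with $\|R\|<1$, and let $Y=g-RU^Tg$ with $g$ standard Gaussian. Then
\[
\log|P_{F^\perp}K|\ge\E\langle P_F,\log A(Y)\rangle-\frac j2\log2\pi-\frac12\|U-R\|_{\HS}^2-C\epsilon j.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
We replace $K$ by a smooth density. Let $\eta=\epsilon^{14}$. By Theorem~\ref{thm:regular} with $t=\epsilon^{-6}$, we may translate $K_0$ so that $|K_0\cap\epsilon^{-6}\sqrt nB|\ge e^{-C_0\epsilon j}$. On this intersection $\eta|x|^2\le\epsilon j$. Hence
\begin{equation}\label{eq:z0}
z_0:=\int_{K_0}e^{-\eta|x|^2/2}\,dx\ge e^{-C\epsilon j}.
\end{equation}
Let $X_0$ have density $z_0^{-1}\mathbf 1_{K_0}e^{-\eta|x|^2/2}$, and let $g_0$ be an independent standard Gaussian vector. Let $q_0$ be the density of $X_0+\sqrt\eta\,g_0$, and put $q(x)=q_0(H^{-1}x)$.

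We have $-\nabla^2\log q_0(x)=\eta^{-1}\Id-\eta^{-2}\Sigma_x$, where $\Sigma_x$ is the covariance of $X_0$ given $X_0+\sqrt\eta\,g_0=x$. By the Brascamp--Lieb variance inequality, $0\le\Sigma_x\le(\eta+\eta^{-1})^{-1}\Id$. Consequently
\[
\frac\eta2H^{-2}\le-\nabla^2\log q\le\frac1\eta H^{-2}.
\]
Let $T$ be the Brenier map from $q$ to $\gamma$. Theorem~\ref{thm:caffarelli}, applied to $T$ and to its inverse, shows that $T$ is bi-Lipschitz and that almost everywhere
\begin{equation}\label{eq:hessian}
(\eta/2)^{1/2}H^{-1}\le\nabla T\le\eta^{-1/2}H^{-1}.
\end{equation}
Put $A(y)=\nabla T(T^{-1}y)$, and set $A=H^{-1}$ on the exceptional null set.

\smallskip
(1) This follows from \eqref{eq:hessian}, because the logarithm is operator monotone.

\smallskip
(2) By change of variables, $\det A(y)=q(T^{-1}y)/\gamma(y)$ almost everywhere. The vector $X=H^{-1}T^{-1}Y$ satisfies $D(X\Vert q_0)=D(Y\Vert\gamma)\le j$, and we must show that $-\E\log q_0(X)\le Cj$.

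Let $\delta(x)=\eta^{-1/2}\operatorname{dist}(x,K_0)$. Since $\delta(X_0+\sqrt\eta\,g_0)\le|g_0|$, we have $\int e^{\delta^2/4}q_0\le2^{n/2}$. By \eqref{eq:DV}, $\E\,\delta(X)^2\le Cn$.

Theorem~\ref{thm:regular} with $t=\epsilon^{-3}$ and the convexity of $K_0$ give
\[
|K_0+s\sqrt nB|\le e^{C_0j}(1+s\epsilon^{-3})^n,\qquad s>0.
\]
Splitting $\R^n$ into the sets $\{i\sqrt n\le\delta<(i+1)\sqrt n\}$, we obtain
\begin{align*}
z_1:=\int e^{-\epsilon\sqrt n\,\delta(x)}\,dx
&\le\sum_{i\ge0}e^{-ij}\,\big|K_0+(i+1)\epsilon^7\sqrt nB\big|\\
&\le e^{C_0j}\sum_{i\ge0}e^{-ij+(i+1)\epsilon^3j}\le e^{Cj}.
\end{align*}
Let $q_1=z_1^{-1}e^{-\epsilon\sqrt n\,\delta}$. Then
\begin{align*}
-\E\log q_0(X)&=D(X\Vert q_0)-D(X\Vert q_1)-\E\log q_1(X)\\
&\le j+\log z_1+\epsilon\sqrt n\,\E\,\delta(X)\le Cj.
\end{align*}

\smallskip
(3) For $x\in F^\perp$ and $w\in\R^j$ we have
\[
q(x+Uw)\le z_0^{-1}\,\mathbb P\big(x-\sqrt\eta\,P_{F^\perp}Hg_0\in P_{F^\perp}K\big).
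\]
The integral of the right-hand side over $x\in F^\perp$ is $z_0^{-1}|P_{F^\perp}K|$. For fixed $x$, the map $w\mapsto U^TT(x+Uw)$ is Lipschitz and strictly monotone, hence injective. So for every probability density $\theta$ on $\R^j$, the integral of $\det(U^T\nabla T\,U)\,\theta(U^TT)$ over almost every fiber $x+F$ is at most $1$. By Fubini's theorem,
\begin{align*}
z_0^{-1}|P_{F^\perp}K|
&\ge\int_{\R^n}\det\big(U^T\nabla T(x)U\big)\,\theta(U^TT(x))\,q(x)\,dx\\
&=\int_{\R^n}\det\big(U^TA(y)U\big)\,\theta(U^Ty)\,\gamma(y)\,dy.
\end{align*}

Let $p$ be the density of $Y$, and take for $\theta$ the density of $U^TY=(\Id-U^TR)U^Tg$. Both are non-degenerate Gaussian densities, since $\|R\|<1$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\log\frac{|P_{F^\perp}K|}{z_0}\ge\E\log\det\big(U^TA(Y)U\big)+\E\log\frac{\theta(U^TY)\,\gamma(Y)}{p(Y)}.
\end{equation}
Put $J=|\det(\Id-RU^T)|=|\det(\Id-U^TR)|$. Then
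\[
\E\log\theta(U^TY)=-\frac j2\log2\pi e-\log J,\qquad
\E\log p(Y)=-\frac n2\log2\pi e-\log J.
\]
Moreover,
\begin{equation}\label{eq:second}
\E|Y|^2=n-j+\|U-R\|_{\HS}^2.
\end{equation}
The Jacobians cancel, and the last term of \eqref{eq:jensen} equals
\[
-\frac j2\log2\pi-\frac12\|U-R\|_{\HS}^2.
\]

Finally, let $e_1,\dots,e_j$ be an orthonormal basis of $F$ which diagonalizes the restriction of the quadratic form $A=A(y)$ to $F$. By concavity of the logarithm,
\[
\log\det(U^TAU)=\sum_i\log\langle Ae_i,e_i\rangle\ge\sum_i\langle(\log A)e_i,e_i\rangle=\langle P_F,\log A\rangle.
\]
Together with \eqref{eq:z0}, this proves (3).
\end{proof}

\section{The Hausdorff--Young inequality}

\subsection{Choice of position}

To combine the last two sections, we would like $\bar P$ to be scalar and $K$ to be regular. In general no single position achieves both. The next lemma provides a compromise in which the large part of the error has a favorable sign.

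\begin{Lemma}\label{lem:position}
Let $\phi$ be admissible and $\lambda>0$. There is a positive definite $H$ with $\det H=1$ and
\[
\|\log H\|\le\frac1\lambda\log\frac{\sigma_*(\phi)}{\sigma(\phi)}
\]
such that the matrix $\bar P$ associated with $\phi_H$ satisfies, for every symmetric $X$,
\begin{equation}\label{eq:position}
\langle\bar P,X\rangle\ge\frac1n\tr X-2\lambda\,\|X+\log H\|.
\end{equation}
\end{Lemma}

\begin{proof}
On $\SL_n(\R)$ consider the continuous functions
\[
f(\Lambda)=-\log\sigma(\phi_\Lambda)\ge0,\qquad d(\Lambda)=\log\max(\|\Lambda\|,\|\Lambda^{-1}\|)\ge0.
\]
Since $d$ is proper, $f+\lambda d$ attains its minimum. Both functions are invariant under left multiplication by rotations, so there is a positive definite minimizer $H$. Comparison with the identity gives the bound on $d(H)=\|\log H\|$.

Let $F$ be the random subspace of $\phi_H$. For symmetric traceless $X_0$,
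\[
f(e^{sX_0}H)-f(H)=\frac1j\log\E\det(U^Te^{2sX_0}U)^{1/2}=s\langle\bar P,X_0\rangle+O(s^2).
\]
As $d(e^{sX_0}H)\le d(H)+|s|\|X_0\|$, minimality implies $|\langle\bar P,X_0\rangle|\le\lambda\|X_0\|$. For $X_0=-\log H$ and $0<s<1$ we even have $d(e^{sX_0}H)\le d(H)$, and therefore $\langle\bar P,-\log H\rangle\ge0$.

Now write
\[
X=\frac{\tr X}n\,\Id-\log H+X_0.
\]
Here $X_0$ is the traceless part of $X+\log H$, so $\|X_0\|\le2\|X+\log H\|$. This proves \eqref{eq:position}.
\end{proof}

\subsection{Proof of the main theorems}

Since $\Phi\ge1$ on $(0,1]$, Theorem~\ref{thm:HY} is a consequence of Theorem~\ref{thm:refined}.

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Write $\sigma_*=\sigma_*(\phi)$. We must show that every convex body $K_0$ of volume one satisfies
\begin{equation}\label{eq:goal}
\FF\phi(K_0)\ge b_{n,j}\|\phi\|\,\Phi(\sigma_*)^j\exp(-Cj\epsilon^{1/50}).
\end{equation}
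By Lemma~\ref{lem:covariance} and Theorem~\ref{thm:regular}, we may assume that $K_0$ is regular. Lemmas~\ref{lem:reduction} and~\ref{lem:crude} then give
\[
\FF\phi(K_0)\ge b_{n,j}\|\phi\|\,\sigma(\phi)^{-j}e^{-(C_1+1)j\ell}.
\]
Since $\Phi(\sigma_*)\le1/\sigma_*\le1/\sigma(\phi)$, this proves \eqref{eq:goal} if $\epsilon>\epsilon_0$, and also if $\log(\sigma_*/\sigma(\phi))\ge(C_1+1)\ell$. We assume from now on that neither is the case.

Apply Lemma~\ref{lem:position} with $\lambda=\sqrt\tau$. The resulting matrix satisfies $\|\log H\|\le C\ell/\lambda$. Replace $\phi$ by $\phi_H$ and $K_0$ by $K=HK_0$; this changes neither side of \eqref{eq:goal}. Below, $F$, $\bar P$ and $\sigma$ refer to the new valuation.

Let $R$ and $Y$ be given by Proposition~\ref{prop:coupling}, and $A$ by Proposition~\ref{prop:projection}. We apply Proposition~\ref{prop:projection}(3) conditionally on $F$, take expectations, and use Proposition~\ref{prop:coupling}(1). This gives
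\begin{equation}\label{eq:step1}
\E\log|P_{F^\perp}K|\ge\E\langle P_F,\log A(Y)\rangle-\frac j2\log2\pi-\frac j2(1-\sigma^2)-Cj\tau.
\end{equation}

By Proposition~\ref{prop:projection}(1), $\sup\|\log A\|\le C\ell/\lambda$. Proposition~\ref{prop:coupling}(3), followed by \eqref{eq:position} with $X=\log A(Y)$, yields
\begin{equation}\label{eq:step2}
\begin{aligned}
\E\langle P_F,\log A(Y)\rangle
&\ge j\,\E\langle\bar P,\log A(Y)\rangle-Cj\ell\tau/\lambda\\
&\ge\epsilon\,\E\log\det A(Y)-Cj\ell\lambda-Cj\ell\tau/\lambda.
\end{aligned}
\end{equation}

By Proposition~\ref{prop:coupling}(2), we may apply Proposition~\ref{prop:projection}(2) to $Y$. Since $\E|Y|^2\ge n-j$ by \eqref{eq:second}, we get
\begin{equation}\label{eq:step3}
\epsilon\,\E\log\det A(Y)\ge\frac j2\log2\pi+\frac j2-C\epsilon j.
\end{equation}

We have $\ell\lambda=\ell\tau/\lambda=\ell\epsilon^{1/48}\le C\epsilon^{1/50}$. Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, we arrive at
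\[
\E\log|P_{F^\perp}K|\ge\frac j2\,\sigma^2-Cj\epsilon^{1/50}.
\]
By Jensen's inequality and Lemma~\ref{lem:reduction},
\[
\FF\phi(K)\ge b_{n,j}\|\phi\|\,\Phi(\sigma)^j\exp(-Cj\epsilon^{1/50}).
\]
As $\sigma\le\sigma_*$ and $\Phi$ is decreasing, \eqref{eq:goal} follows.
\end{proof}

\subsection{Example: Holmes--Thompson intrinsic volumes}

Let $L_1,\dots,L_k$ be zonoids with $h_{L_i}(x)=\int|\langle x,\xi\rangle|\,d\nu_i(\xi)$. By multilinearity and the projection formula for mixed volumes with segments \cite[Section 5.3]{Schneider},
\[
\binom nkV(M[j],L_1,\dots,L_k)=\frac{2^k}{k!}\int|\xi_1\wedge\dots\wedge\xi_k|\,\big|P_{\{\xi_1,\dots,\xi_k\}^\perp}M\big|\,d\nu_1\cdots d\nu_k.
\]
Hence these mixed volumes are admissible.

\begin{proof}[Proof of Corollary~\ref{cor:HT}]
Let $\phi=V(\,\cdot\,[j],L[k])$. By the Alexandrov--Fenchel inequality, $\|\phi\|=|L|^{k/n}$, with the infimum attained at $L$. Since $V_k(B)=\binom nk\omega_n/\omega_j$, we have
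\[
\frac1{\omega_k}\binom nk\,b_{n,j}=V_k(B)\,\omega_n^{-2k/n}.
\]
Theorem~\ref{thm:HY} and \eqref{eq:HT} now give
\[
V_k^{\HT}(K)\ge\exp(-Cj\epsilon^{1/50})\,V_k(B)\left(\frac{|K||L|}{\omega_n^2}\right)^{k/n}.\qedhere
\]
\end{proof}

\subsection{Example: balls and cubes}\label{sec:cubes}

If all $L_i$ equal $B$, then $\sigma_*(\phi)=1$ and $\|\FF\phi\|=b_{n,j}\|\phi\|$. So Theorems~\ref{thm:HY} and~\ref{thm:refined} are equalities apart from the factor $\exp(-Cj\epsilon^{1/50})$.

If all $L_i$ equal $[0,1]^n$, then $m$ is the uniform probability measure on the coordinate subspaces. The Loomis--Whitney inequality gives $\|\phi\|=\|\FF\phi\|=1$. By Sz\'asz's inequality for principal minors, balls minimize $\phi$ among ellipsoids of given volume, so $\sigma_*(\phi)^j=\omega_n^{j/n}/\omega_j$. For $j=o(n)$, Stirling's formula then yields
\[
b_{n,j}\,\Phi(\sigma_*(\phi))^j\ge\omega_k\,\omega_n^{-k/n}e^{-j/2}=e^{-o(j)}.
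\]
Thus Theorem~\ref{thm:refined} is asymptotically sharp for cubes as well.

Finally, the limit in \eqref{eq:beckner} exceeds $1$ when $p>2$. Hence, if $j/n$ tends to a number in $(1/2,1)$, the ratio $\|\FF\phi\|/\|\phi\|$ is exponentially smaller for cubes than for balls. The intrinsic volumes can therefore be asymptotically extremal only in the range $p\le2$, which is the range of the classical Hausdorff--Young inequality.

\end{document}
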